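\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\bar\partial}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The first Dirac eigenvalue on tori]{Uniqueness and nonexistence of
conformal minimizers for the first Dirac eigenvalue on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the first positive Dirac eigenvalue $\mu_1$ in the conformal
class of a flat torus $\T$. For the trivial spin structure we prove that the
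infimum of $\mu_1^2\cdot\Area$ equals $\min\{4\pi,\lambda_1(\T)|\T|\}$ in
every conformal class, where $\lambda_1(\T)$ is the spectral gap of the flat
Laplacian. The flat metric is the only minimizer when
$\lambda_1(\T)|\T|\le4\pi$, and no minimizer exists otherwise. This proves a
conjecture of Karpukhin, M\'etras and Polterovich. The main step is a gap
theorem: a doubly periodic solution of the cubic Dirac equation with mass at
most $4\pi$ has constant length. It follows from an isospectral reduction to
even solutions and a count of zeros on a double cover. For nontrivial spin
structures, the same method gives uniqueness of the flat minimizer in an
explicit range of conformal classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The Dirac operator is conformally covariant, and the problem of making its
first positive eigenvalue small within a conformal class is the spinorial
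counterpart of the Yamabe problem; see \cite{Am03,Am09,Ba92,Hij,Lott}. On a
surface, its Euler--Lagrange equation is a cubic Dirac equation. Through the
spinorial Weierstrass representation, the solutions of that equation are
periodic surfaces of constant mean curvature in $\R^3$ \cite{Am09}. They are
also related to harmonic maps into complex projective spaces \cite{KMP}.

Let $M$ be a closed Riemann surface with a spin structure $s$. For a smooth
conformal metric $g$, let $\mu_1(g)$ be the first positive Dirac eigenvalue,
and put
\begin{equation}\label{eq:Y}
 Y(M,s):=\inf_g\ \mu_1(g)^2\Area(M,g).
\end{equation}
This is the square of the B\"ar--Hijazi--Lott invariant. It is positive
\cite{Am03,Lott}, and B\"ar \cite{Ba92} proved that it equals $4\pi$ on the
sphere. One always has $Y(M,s)\le4\pi$ \cite{AGHM}, and Ammann \cite{Am09}
showed that strict inequality yields a minimizer, possibly with branch points.
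These results do not identify the value of $Y$ in positive genus.

Consider now a flat torus $\T=\C/\Lambda$. Its spin structures are the
characters $s:\Lambda\to\{\pm1\}$, and a spinor is a map $\psi:\C\to\C^2$
with \emph{multiplier} $s$, that is, $\psi(z+\omega)=s(\omega)\psi(z)$ for
$\omega\in\Lambda$. The \emph{trivial} spin structure is $s_0\equiv1$. With
$\partial=\partial_z$ and $\db=\partial_{\bar z}$, the flat Dirac operator is
\[
 D\psi=2\,(\partial\psi_2,\,-\db\psi_1),\qquad D^2=-\Delta,
\]
and the eigenvalue problem for $g=U^2|dz|^2$ is equivalent to
$D\psi=\mu U\psi$. Let $\lambda_1(\T)$ be the least positive eigenvalue of
$-\Delta$ on $\T$. Testing \eqref{eq:Y} with the flat metric gives
\begin{equation}\label{eq:upper}
 Y(\T,s_0)\le\min\{4\pi,\ \lambda_1(\T)|\T|\}.
\end{equation}
Up to similarity, $\Lambda=\Z+\Z(a+ib)$ with $0\le a\le\frac12$, $b>0$ and
$a^2+b^2\ge1$. Then $\lambda_1(\T)|\T|=4\pi^2/b$, so the two terms in
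\eqref{eq:upper} cross at $b=\pi$.

Ammann and Humbert \cite{AH} described the behavior of $Y$ at the ends of the
moduli space. Karpukhin, M\'etras and Polterovich \cite{KMP} proved that for
$s_0$ the flat metric is the unique smooth minimizer whenever
\begin{equation}\label{eq:KMP}
 b>2\pi,\qquad\text{that is,}\qquad\lambda_1(\T)|\T|<2\pi,
\end{equation}
and they conjectured that the true threshold is $b=\pi$. Our first result
confirms this, and also shows that \eqref{eq:upper} is an equality on every
torus.

\begin{theorem}\label{thm:main}
For every flat torus $\T$,
\[
 Y(\T,s_0)=\min\{4\pi,\ \lambda_1(\T)|\T|\}.
\]
\begin{enumerate}
\item[(i)] If $\lambda_1(\T)|\T|\le4\pi$, then the infimum in \eqref{eq:Y} is
attained exactly by the flat metrics.
\item[(ii)] If $\lambda_1(\T)|\T|>4\pi$, then it is not attained.
\end{enumerate}
\end{theorem}

Thus no nonflat minimizer appears between the flat regime and the spherical
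one. The Laplacian behaves differently: on most tori, the conformal maximizer
of its first eigenvalue is the nonflat metric constructed by Morozov
\cite{Mor}; see \cite{SR}.

After rescaling, a minimizer of \eqref{eq:Y} gives a solution of
\begin{equation}\label{eq:main}
 D\psi=|\psi|^2\psi\qquad\text{on }\T,
\end{equation}
whose \emph{mass} $W:=\int_\T|\psi|^4$ equals $Y(\T,s)$.
Theorem~\ref{thm:main} is a consequence of the next result, which makes no
minimality assumption.

\begin{theorem}\label{thm:gap}
Let $\psi$ be a smooth solution of \eqref{eq:main} with the trivial
multiplier on a flat torus. If $W\le4\pi$, then $|\psi|$ is constant.
\end{theorem}

\begin{remark}\label{rmk:unduloid}
The mass is the area of a fundamental piece of the associated surface of mean
curvature one, and spinors of constant length correspond to round cylinders.
One period of an unduloid has area between $\pi^2$ and $4\pi$, and it carries
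a nontrivial spin structure. Hence the hypothesis on the multiplier cannot be
removed.
\end{remark}

The proof bears some resemblance to the work of Chen and Zhang \cite{CZ} on
singular mean field equations on flat tori. They exclude Jacobi fields of
small mass in two moves. First, the vanishing of the Euler characteristic of
the torus determines the shape of the nodal set. Second, a mass inequality
with the constant $4\pi$, which does not apply to the resulting annuli, is
applied after lifting them to a cyclic cover. Their estimates cannot be quoted
here. The Jacobi operator $\Delta+4\cosh2v$ of our problem (see
\eqref{eq:sG}) has a potential of mass $4W$, so their threshold would reach
only $W\le\pi$.

We work with the linear Dirac equation. A solution
of nonconstant length gives rise to an even potential of the same mass with
two eigenspinors, whose multipliers may differ. On a double cover these
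spinors can be combined. A topological count on the zero set of their
Wronskian produces a combination with two zeros, and each zero costs more than
$4\pi$.

The other tools are known. The cost of a zero is an estimate of B\"ar
\cite{Ba98}, and a special case of the Pl\"ucker formula of \cite{FLPP}. The
reduction to even potentials uses the finite type theorem of Pinkall--Sterling
\cite{PS} and Hitchin \cite{Hit}, together with the commuting flows and
isospectral sets studied in \cite{BFPP,HKS}. Related minimization problems for
periodic Dirac operators, treated by means of spectral curves, appear in
Schmidt's preprint \cite{Sch}; we use none of its results.

The same argument gives information on the other spin structures.

\begin{theorem}\label{thm:other}
Let $\Lambda=\Z+\Z\tau$, where $\tau=a+ib$, $0\le a\le\frac12$ and $b>0$. Let
$s(1)=1$ and $s(\tau)=-1$. If
\begin{equation}\label{eq:range}
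 b^2>1+\tfrac13(1-a)^2,
\end{equation}
then $Y(\T,s)=\pi^2/b$, and the infimum is attained exactly by the flat
metrics.
\end{theorem}

For this spin structure, the mass level $2\pi$ in \eqref{eq:KMP} corresponds
to $b>\pi/2$, while \eqref{eq:range} contains every $b>2/\sqrt3$. We do not
claim that \eqref{eq:range} is optimal, and we do not determine $Y(\T,s)$ for
the remaining tori with $s\ne s_0$.

Section~\ref{sec2} contains the estimate for zeros and the passage from
\eqref{eq:main} to the sinh-Gordon equation. In Section~\ref{sec3} we replace
an arbitrary solution by an even one. The count of zeros is carried out in
Section~\ref{sec4}. Theorems~\ref{thm:main} and~\ref{thm:gap} are proved in
Section~\ref{sec5}, and Theorem~\ref{thm:other} in Section~\ref{sec6}.

\section{Start up: the mass carried by a zero}\label{sec2}

Let $U$ be a smooth real function. The equation $D\phi=U\phi$ reads
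\begin{equation}\label{eq:lin}
 \db\phi_1=-\tfrac12U\phi_2,\qquad \partial\phi_2=\tfrac12U\phi_1 .
\end{equation}
For a solution $\phi$, set
\[
 \rho:=|\phi|^2,\qquad
 Q:=\bar\phi_2\,\partial\phi_1-\phi_1\,\partial\bar\phi_2 .
\]
Differentiating, and using \eqref{eq:lin} and its complex conjugate, we find
\begin{gather}
 \partial\rho=\bar\phi_1\,\partial\phi_1+\phi_2\,\partial\bar\phi_2,\qquad
 \db\partial\rho=|\partial\phi_1|^2+|\partial\bar\phi_2|^2-\tfrac14U^2\rho,
 \label{eq:drho}\\
 2\,\db Q=U\partial\rho-\rho\,\partial U .\label{eq:dQ}
\end{gather}
Since
$|\partial\rho|^2+|Q|^2=\rho\,(|\partial\phi_1|^2+|\partial\bar\phi_2|^2)$,
we obtain the Liouville type identity
\begin{equation}\label{eq:liouville}
 \Delta\log\rho+U^2=\frac{4|Q|^2}{\rho^2}\qquad\text{on }\{\rho>0\}.
\end{equation}
We include a proof of the following estimate (cf.\ \cite{Ba98,FLPP}), because
we need its strict form.

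\begin{lemma}\label{lem:zeros}
Let $U$ be a smooth real function on a flat torus $\Sigma$, and let
$\phi\not\equiv0$ be a solution of \eqref{eq:lin} with a multiplier in
$\{\pm1\}$. If $\phi$ vanishes at $n\ge1$ distinct points of $\Sigma$, then
\[
 \int_\Sigma U^2\ge4\pi n .
\]
The inequality is strict if $U>0$.
\end{lemma}

\begin{proof}
Locally, choose a smooth $h$ with $\Delta h=U^2$. The function $\log\rho+h$ is
continuous with values in $[-\infty,\infty)$, and by \eqref{eq:liouville} it
is subharmonic where it is finite. Hence it is subharmonic. As $\Sigma$ is
connected and $\rho\not\equiv0$, it follows that $\log\rho\in L^1(\Sigma)$ and
that $\nu:=\Delta\log\rho+U^2$ is a nonnegative measure. At a zero $p$ we have
$\rho=O(|z-p|^2)$, so $\nu(\{p\})\ge4\pi$. Therefore
\[
 \int_\Sigma U^2=\nu(\Sigma)\ge4\pi n+\int_{\{\rho>0\}}\frac{4|Q|^2}{\rho^2}.
\]
Suppose that $U>0$ and $\int_\Sigma U^2=4\pi n$. Then $Q\equiv0$, and
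\eqref{eq:dQ} shows that the real function $\rho/U$ is constant. This is
impossible, since $\rho$ has a zero and $\rho\not\equiv0$.
\end{proof}

\begin{lemma}\label{lem:hopf}
Let $\psi\not\equiv0$ solve \eqref{eq:main} with any multiplier $s$, and
assume that $W\le4\pi$. Then the function $Q$ associated with $\psi$ is a
nonzero constant. In particular, $\psi$ has no zeros.
\end{lemma}

\begin{proof}
Here $U=\rho=|\psi|^2$. By \eqref{eq:dQ}, the $\Lambda$-periodic function $Q$
is holomorphic, hence constant. Suppose that $Q=0$. The zero set of $\psi$ is
finite by Lemma~\ref{lem:zeros}. On its complement in $\T$, the map
$G:=\psi_2/\bar\psi_1$ into the Riemann sphere satisfies
\[
 \db G=-\frac{\bar Q}{\bar\psi_1^{\,2}}=0,\qquad
 \partial G=\frac{U^2}{2\bar\psi_1^{\,2}},\qquad
 \frac{4|\partial G|^2}{(1+|G|^2)^2}=U^2 .
\]
Thus $G$ is meromorphic with finite spherical area $W$, and so it has no
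essential singularity. It is then an elliptic function of degree
$W/4\pi\in(0,1]$, and no such function exists.
\end{proof}

For $c\in\C^*$, the substitution
\begin{equation}\label{eq:similarity}
 \phi\mapsto\bigl(c\,\phi_1(c^2z),\ \bar c\,\phi_2(c^2z)\bigr),\qquad
 U\mapsto|c|^2U(c^2z),\qquad\Lambda\mapsto c^{-2}\Lambda
\end{equation}
preserves \eqref{eq:main}, \eqref{eq:lin}, the multipliers and the mass, and
it multiplies $Q$ by $c^4$. In the situation of Lemma~\ref{lem:hopf} we may
therefore assume that $Q=\frac12$. Write $|\psi|^2=e^v$. Then
\eqref{eq:liouville} becomes
\begin{equation}\label{eq:sG}
 \Delta v+e^{2v}-e^{-2v}=0\quad\text{on }\T,\qquad W=\int_\T e^{2v}.
\end{equation}
For a real function $v$ and $\zeta\in\C^*$, define
\begin{equation}\label{eq:A}
 A_\zeta:=\frac12\begin{pmatrix}v_z&\zeta^{-1}e^{-v}\\ e^v&-v_z\end{pmatrix}dz
 +\frac12\begin{pmatrix}-v_{\bar z}&-e^v\\ -\zeta e^{-v}&v_{\bar z}\end{pmatrix}
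 d\bar z .
\end{equation}
The compatibility condition of the system $d\chi=A_\zeta\chi$ is the
differential equation in \eqref{eq:sG}. We call the solutions
$\chi:\C\to\C^2$ of this system \emph{$A_\zeta$-parallel}. Let
$\Phi(z,\zeta)\in SL_2(\C)$ be the fundamental solution with
$\Phi(0,\zeta)=I$. The \emph{holonomy matrices} $\Phi(\omega,\zeta)$,
$\omega\in\Lambda$, commute with each other. We record three facts, which are
read off from \eqref{eq:A}.
\begin{itemize}
\item If $\chi$ is $A_\zeta$-parallel, then $\phi=e^{v/2}\chi$ solves
\eqref{eq:lin} with $U=e^v$, whatever the value of $\zeta$. In addition,
\begin{equation}\label{eq:extra}
 \partial\phi_1=v_z\phi_1+\tfrac12\zeta^{-1}e^{-v}\phi_2,\qquad
 \db\phi_2=v_{\bar z}\phi_2-\tfrac12\zeta e^{-v}\phi_1 .
\end{equation}
Conversely, \eqref{eq:lin} and \eqref{eq:extra} imply that $\chi$ is
$A_\zeta$-parallel.
\item If $\chi$ is $A_\zeta$-parallel, then
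$J\chi:=(-\bar\chi_2,\bar\chi_1)$ is $A_{1/\bar\zeta}$-parallel.
\item If $|\zeta|=1$, then $A_\zeta$ is skew-Hermitian.
\end{itemize}
Solving the definition of $Q$ and the first identity in \eqref{eq:drho} for
$\partial\psi_1$ and $\partial\bar\psi_2$, we see that $\psi$ satisfies
\eqref{eq:extra} with $\zeta=1$. So $e^{-v/2}\psi$ and $e^{-v/2}J\psi$ form a
basis of $A_1$-parallel sections, and
\begin{equation}\label{eq:sym}
 \Phi(\omega,1)=s(\omega)I\qquad\text{for all }\omega\in\Lambda .
\end{equation}

\section{Reduction to even solutions}\label{sec3}

We first recall that doubly periodic solutions of the sinh-Gordon equation are
of finite type.

\begin{theorem}[\cite{PS,Hit}; see also \cite{BFPP}]\label{thm:PS}
Let $v$ be a smooth real solution of \eqref{eq:sG}. Then there is a nonzero
Laurent polynomial $\xi(z,\zeta)=\sum_{|j|\le d}\xi_j(z)\zeta^j$, with smooth
$\Lambda$-periodic coefficients $\xi_j:\C\to\mathfrak{sl}_2(\C)$, such that
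\begin{equation}\label{eq:lax}
 d\xi=[A_\zeta,\xi].
\end{equation}
\end{theorem}

The purpose of this section is to deduce the following statement.

\begin{theorem}\label{thm:even}
Let $v$ be a nonconstant solution of \eqref{eq:sG} satisfying \eqref{eq:sym}.
Then there is an \emph{even} solution of \eqref{eq:sG}, on the same torus and
with the same mass, which satisfies \eqref{eq:sym} and
\begin{equation}\label{eq:branch}
 \tr\Phi(\omega,\zeta_0)\in\{2,-2\}\qquad\text{for all }\omega\in\Lambda,
\end{equation}
for some $\zeta_0\in\C^*$ with $|\zeta_0|\ne1$.
\end{theorem}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of Laurent polynomials in $\zeta$ with
coefficients in $\mathfrak{sl}_2(\C)$. For $X\in\mathfrak g$ put
$X^*(\zeta):=\overline{X(1/\bar\zeta)}^{\,T}$. We write the elements of
$\mathfrak g$ as
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{smallmatrix}\right)$,
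and a subscript $j$ denotes the coefficient of $\zeta^j$.

\medskip
\noindent\textbf{Step 1: normalization of $\xi$.}
Take $\xi$ from Theorem~\ref{thm:PS}. Since $A^*=-A$, the field $\xi^*$ also
solves \eqref{eq:lax}. Replacing $\xi$ by $\xi-\xi^*$ or $i(\xi+\xi^*)$, we
may assume that $\xi^*=-\xi$. We have
\begin{equation}\label{eq:conj}
 \xi(z,\zeta)=\Phi(z,\zeta)\,\xi(0,\zeta)\,\Phi(z,\zeta)^{-1},
\end{equation}
and $\Phi$ is holomorphic in $\zeta\in\C^*$. Hence the zeros of the matrix
$\xi(z,\cdot)$ in $\C^*$, counted with multiplicity, do not depend on $z$.
They are symmetric under $\zeta\mapsto1/\bar\zeta$. Divide $\xi$ by the monic
polynomial with these zeros, and multiply it by a suitable power of $\zeta$.
The new solution of \eqref{eq:lax} has the following properties: it vanishes
for no $\zeta\in\C^*$; the functions $\alpha,\zeta\beta,\gamma$ are
polynomials in $\zeta$ with $(\alpha_0,\beta_{-1},\gamma_0)\not\equiv0$; and
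\begin{equation}\label{eq:real}
 \xi^*=\kappa\zeta^n\xi\qquad\text{for some }\kappa\in\C^*,\ n\in\Z .
\end{equation}
Among the equations \eqref{eq:lax} are
\begin{align*}
 2\alpha_z&=\zeta^{-1}e^{-v}\gamma-e^v\beta,&
 \beta_z&=v_z\beta-\zeta^{-1}e^{-v}\alpha,\\
 \gamma_z&=-v_z\gamma+e^v\alpha,&
 \beta_{\bar z}&=-v_{\bar z}\beta+e^v\alpha .
\end{align*}
Compare the lowest powers of $\zeta$. The first equation gives
$\beta_{-1}=ce^{-v}$ and $\gamma_0=ce^v$ for a function $c$. The other three
give
\[
 c_z=2cv_z-\alpha_0,\qquad c_z=\alpha_0-2cv_z,\qquad c_{\bar z}=0 .
\]
So $c$ is a constant and $\alpha_0=2cv_z$; in particular $c\ne0$. After
dividing $\xi$ by $2c$, which only changes $\kappa$ in \eqref{eq:real}, we
have
\begin{equation}\label{eq:lead}
 \beta_{-1}=\tfrac12e^{-v},\qquad\gamma_0=\tfrac12e^v,\qquad\alpha_0=v_z .
\end{equation}

\medskip
\noindent\textbf{Step 2: the choice of $\zeta_0$.}
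By \eqref{eq:conj} and \eqref{eq:lead}, $\zeta\det\xi$ is a polynomial in
$\zeta$, independent of $z$, with constant term $-\frac14$. Suppose that it is
constant. Taking determinants in \eqref{eq:real} then gives $n=1$, so
$\overline{\alpha(1/\bar\zeta)}=\kappa\zeta\alpha(\zeta)$. The left side
contains only nonpositive powers of $\zeta$, and the right side only positive
ones. Thus $\alpha=0$ and $v_z=0$, contrary to our assumption.

Consequently $\det\xi$ has a root $\zeta_0\in\C^*$, and $\xi(0,\zeta_0)$ is a
nonzero nilpotent matrix. For $|\zeta|=1$ the matrix $\xi(0,\zeta)$ is normal
by \eqref{eq:real}, so $|\zeta_0|\ne1$. By \eqref{eq:conj} and periodicity,
each $\Phi(\omega,\zeta_0)\in SL_2(\C)$ commutes with $\xi(0,\zeta_0)$. It
therefore equals $\pm I$ plus a multiple of $\xi(0,\zeta_0)$. Hence $v$ itself
satisfies \eqref{eq:branch}.

\medskip
\noindent\textbf{Step 3: commuting flows.}
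We recall the Adler--Kostant--Symes construction in the form that we need;
cf.\ \cite{BFPP,HKS}. The algebra $\mathfrak g$ is the direct sum of the real
subalgebras
\begin{align*}
 \mathfrak k&:=\{X:X^*=-X\},\\
 \mathfrak b&:=\{X\text{ polynomial in }\zeta:
 X(0)\text{ is upper triangular with real diagonal}\}.
\end{align*}
Let $\Pi:\mathfrak g\to\mathfrak k$ be the projection along $\mathfrak b$.
Let $\mathcal P$ be the real vector space of all $\eta\in\mathfrak g$ such
that $\alpha,\zeta\beta,\gamma$ are polynomials, $\beta_{-1}\in\R$ and
$\eta^*=\kappa\zeta^n\eta$. It has finite dimension. For
$p\in\C[\zeta^{-1}]$ define
\[
 X_p(\eta):=[\Pi(p\eta),\eta]=-[\,p\eta-\Pi(p\eta),\,\eta\,].
\]
The first expression preserves the relation $\eta^*=\kappa\zeta^n\eta$. The
second shows that the only negative power in $X_p(\eta)$ is a term
$\zeta^{-1}$ in the upper right entry, with coefficient
\begin{equation}\label{eq:dbeta}
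 X_p\beta_{-1}=-2\beta_{-1}\Re\,(p\alpha)_0 .
\end{equation}
So $X_p$ is a vector field on $\mathcal P$. Its flow preserves $\det\eta$ and
the norm $\|\eta\|$ of $\eta$ in $L^2(\{|\zeta|=1\})$; in particular, the flow
is complete.

Let $q\in\C[\zeta^{-1}]$ as well, and decompose $p\eta=K+B$ and $q\eta=K'+B'$
according to $\mathfrak k\oplus\mathfrak b$. From $[p\eta,q\eta]=0$ we get
$[K,q\eta]-[K',p\eta]=[K,K']-[B,B']$. Applying $\Pi$ gives
\begin{equation}\label{eq:flat}
 X_pK'-X_qK=[K,K'].
\end{equation}
By \eqref{eq:flat} and the Jacobi identity, $X_p$ and $X_q$ commute. Moreover,
\eqref{eq:flat} is the compatibility condition for the equations
$\chi_t=K\chi$ and $\chi_{t'}=K'\chi$ along their joint flow.

The closed set
$\mathcal P_+:=\{\eta\in\mathcal P:\beta_{-1}\ge0,\ 4\beta_{-1}\gamma_0=1\}$
is invariant under all these flows, because
$-\beta_{-1}\gamma_0=(\det\eta)_{-1}$. For $\eta\in\mathcal P_+$ and
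$z\in\C$, let $\eta(z)$ be the image of $\eta$ under the time-one flow of
$X_p$ with $p\equiv z$. Then
\begin{equation}\label{eq:ODE}
 d\eta(z)=\bigl[\Pi(\eta(z)\,dz),\,\eta(z)\bigr],\qquad\eta(0)=\eta .
\end{equation}
Put $v_\eta(z):=-\log2\beta_{-1}(z)$, where $\beta_{-1}(z)$ is the coefficient
belonging to $\eta(z)$. By \eqref{eq:dbeta}, the relations \eqref{eq:lead}
hold for $\eta(z)$ and $v_\eta$. They imply that $\Pi(\eta(z)\,dz)$ is the
form \eqref{eq:A} built from $v_\eta$. By \eqref{eq:flat}, $v_\eta$ solves the
sinh-Gordon equation. Similarly, \eqref{eq:lax} and \eqref{eq:lead} show that
$\xi$ solves \eqref{eq:ODE}, so that $v_{\xi(0)}=v$.

\medskip
\noindent\textbf{Step 4: a compact invariant set.}
Let $\mathcal K$ consist of those $\eta\in\mathcal P_+$ such that
$\|\eta\|=\|\xi(0)\|$, the map $z\mapsto\eta(z)$ is $\Lambda$-periodic, and
$v_\eta$ has mass $W$ and satisfies \eqref{eq:sym} and \eqref{eq:branch}. This
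set contains $\xi(0)$. It is compact, by continuous dependence for ordinary
differential equations. We claim that it is invariant under the flow of every
$X_p$.

Let $\eta_t$ be an integral curve of $X_p$ starting in $\mathcal K$. Since the
flows commute, $\eta_t(z)$ is $\Lambda$-periodic in $z$ for every $t$. By
\eqref{eq:flat}, the system
\begin{equation}\label{eq:ext}
 d\chi=\bigl(\Pi(\eta_t(z)\,dz)+\Pi(p\,\eta_t(z))\,dt\bigr)\chi
\end{equation}
defines a flat connection on $\T\times\R$ for each $\zeta\in\C^*$. Its
holonomy matrices at time $t$ are therefore conjugate to those at time $0$.
Thus \eqref{eq:sym} and \eqref{eq:branch} persist.

For $\zeta=1$ this connection is unitary. Take a solution $\chi$ of
\eqref{eq:ext} with $\zeta=1$ and $|\chi|=1$, and put $U_t=\exp v_{\eta_t}$
and $\psi_t=U_t^{1/2}\chi(\cdot,t)$. Then $\psi_t$ has multiplier $s$, and
\[
 D\psi_t=U_t\psi_t,\qquad|\psi_t|^2=U_t .
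\]
Differentiate the first equation in $t$ and pair the result with $\psi_t$.
Since $D-U_t$ is self-adjoint,
\[
 0=\int_\T\dot U_t|\psi_t|^2=\frac12\frac d{dt}\int_\T U_t^2 .
\]
So the mass is constant, and the claim follows.

\medskip
\noindent\textbf{Step 5: an extremal element is even.}
Choose $\eta\in\mathcal K$ at which $\beta_{-1}$ is maximal. By Step~4 and
\eqref{eq:dbeta}, $\Re\,(p\alpha)_0=0$ for all $p$. Taking $p=\zeta^{-j}$ and
$p=i\zeta^{-j}$ for $j\ge0$, we get $\alpha=0$. Let
\[
 E:=\operatorname{diag}(1,-1).
\]
Conjugation by $E$ preserves $\mathfrak k$ and $\mathfrak b$, so it commutes
with $\Pi$. Hence $z\mapsto-E\eta(-z)E$ solves the differential equation in
\eqref{eq:ODE}. Its value at $z=0$ is $\eta$, because $\eta$ has zero
diagonal. By uniqueness, $\eta(z)=-E\eta(-z)E$. The upper right entry of this
identity gives $v_\eta(z)=v_\eta(-z)$, so $v_\eta$ is the required solution.
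\end{proof}

\section{Nodal set analysis on the double cover}\label{sec4}

Throughout this section, $v$ is an even solution of \eqref{eq:sG} that
satisfies \eqref{eq:sym} and \eqref{eq:branch} with $|\zeta_0|\ne1$, and
$U=e^v$. We call a spinor \emph{symmetric} if $\phi(-z)=E\phi(z)$, that is, if
$\phi_1$ is even and $\phi_2$ is odd.

\begin{lemma}\label{lem:pair}
After replacing $\zeta_0$ by $1/\bar\zeta_0$ if necessary, there are
symmetric, nowhere vanishing, linearly independent solutions $\psi,\phi$ of
\eqref{eq:lin} with the following properties:
\begin{enumerate}
\item[(a)] $\psi$ has multiplier $s$ and satisfies \eqref{eq:extra} with
$\zeta=1$;
\item[(b)] $\phi$ has a multiplier $s':\Lambda\to\{\pm1\}$ and satisfies
\eqref{eq:extra} with $\zeta=\zeta_0$;
\item[(c)] $\psi(0)=\phi(0)=(e^{v(0)/2},0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v$ is even, the formula $(R\chi)(z):=E\chi(-z)$ defines an involution
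on the $A_\zeta$-parallel sections for every $\zeta$. A parallel section with
$\chi(0)=(1,0)$ is fixed by $R$ and has no zeros. Let $\chi$ be this section
for $\zeta=1$, and put $\psi=e^{v/2}\chi$. Then (a) follows from
\eqref{eq:sym}.

The commuting matrices $\Phi(\omega,\zeta_0)$ have a common eigenvector, and
their eigenvalues are $\pm1$ by \eqref{eq:branch}. So, for some character
$s':\Lambda\to\{\pm1\}$, the space of $A_{\zeta_0}$-parallel sections with
multiplier $s'$ is nonzero. This space is invariant under $R$, because
$s'(-\omega)=s'(\omega)$. It therefore contains an eigenvector $\chi'$ of $R$,
and $\chi'(0)$ is a multiple of $(1,0)$ or of $(0,1)$. In the second case we
replace $(\chi',\zeta_0)$ by $(J\chi',1/\bar\zeta_0)$, which does not change
the multiplier. After scaling, $\chi'(0)=(1,0)$, and $\phi=e^{v/2}\chi'$
satisfies (b) and (c).

Finally, \eqref{eq:extra} gives
$\db\phi_2(0)=\zeta_0\,\db\psi_2(0)\ne\db\psi_2(0)$. Together with (c), this
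proves linear independence.
\end{proof}

\begin{theorem}\label{thm:count}
If $\int_\T U^2\le4\pi$, then the characters $s$ and $s'$ are distinct, and
both are nontrivial.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1: the characters are distinct.}
If $s=s'$, then $\phi-\psi$ is a nontrivial solution of \eqref{eq:lin} with
multiplier $s$, and it vanishes at $0$. Lemma~\ref{lem:zeros} gives
$\int_\T U^2>4\pi$, a contradiction.

\medskip
\noindent\textbf{Step 2: four zeros with the same index.}
Suppose now that exactly one of $s,s'$ is trivial. Let $\Gamma\subset\Lambda$
be the kernel of the other one. Then $\Sigma:=\C/\Gamma$ is a double cover of
$\T$, and both $\psi$ and $\phi$ are $\Gamma$-periodic. Consider the Wronskian
\[
 F:=\psi_1\phi_2-\psi_2\phi_1:\ \Sigma\longrightarrow\C .
\]
Let $p$ be one of the four points of $\Sigma$ with $p=-p$. The functions
$\psi_2$ and $\phi_2$ are odd and $\Gamma$-periodic, so they vanish at $p$.
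Thus $F(p)=0$ and $\psi_1(p)\phi_1(p)\ne0$. By \eqref{eq:lin} and
\eqref{eq:extra}, at $p$ we have
\begin{align*}
 \partial F&=\psi_1\,\partial\phi_2-\phi_1\,\partial\psi_2=0,\\
 \db F&=\psi_1\,\db\phi_2-\phi_1\,\db\psi_2
 =\tfrac12(1-\zeta_0)e^{-v}\psi_1\phi_1\ne0 .
\end{align*}
Hence $F(z)=c\,\overline{(z-p)}+O(|z-p|^2)$ with $c\ne0$. Each of the four
points is therefore an isolated zero of $F$ with winding number $-1$.

\medskip
\noindent\textbf{Step 3: a spinor with two zeros.}
If a complex function on the closed surface $\Sigma$ has finitely many zeros,
then their winding numbers add up to $0$. By Step~2, $F$ must have a further
zero $q$, and $q\ne-q$ in $\Sigma$. Since $\psi(q)\ne0$, there is $c'\in\C$
with $\phi(q)=c'\psi(q)$. The spinor $\phi-c'\psi$ is a nontrivial solution of
\eqref{eq:lin} on $\Sigma$. It is symmetric, so it vanishes at both $q$ and
$-q$. Applying Lemma~\ref{lem:zeros} on $\Sigma$, we obtain
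\[
 2\int_\T U^2=\int_\Sigma U^2>8\pi,
\]
which is again a contradiction.
\end{proof}

\begin{remark}
If $s$ and $s'$ are distinct and nontrivial, then $F$ is defined on the double
cover $\C/\ker(ss')$. At two of the four points $p=-p$, it is now $\psi_1$ and
$\phi_1$ that vanish, and the winding number there is $+1$. The four
contributions cancel, and no further zero is forced. This agrees with
Remark~\ref{rmk:unduloid}.
\end{remark}

\section{Proof of uniqueness and nonexistence}\label{sec5}

\begin{proof}[\bf Proof of Theorem~\ref{thm:gap}]
Suppose that $W\le4\pi$ and that $|\psi|$ is not constant. By
Lemma~\ref{lem:hopf} and the normalization \eqref{eq:similarity}, the function
$v=\log|\psi|^2$ is a nonconstant solution of \eqref{eq:sG}, and
\eqref{eq:sym} holds with $s=s_0$. Theorem~\ref{thm:even} replaces it by an
even solution of the same mass that satisfies \eqref{eq:sym} and
\eqref{eq:branch}. Theorem~\ref{thm:count} then says that $s$ is nontrivial, a
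contradiction.
\end{proof}

To pass to the eigenvalue problem, we use the two results quoted in the
introduction. For tori they read as follows.

\begin{theorem}[\cite{AGHM,Am09}]\label{thm:ammann}
For every flat torus and every spin structure, $0<Y(\T,s)\le4\pi$. If
$Y(\T,s)<4\pi$, then there is a smooth spinor $\varphi$ with multiplier $s$
such that
\[
 D\varphi=Y(\T,s)^{1/2}|\varphi|^2\varphi,\qquad\int_\T|\varphi|^4=1 .
\]
\end{theorem}

In the latter case, $\psi=Y(\T,s)^{1/4}\varphi$ solves \eqref{eq:main} with
$W=Y(\T,s)$. We also need the standard Euler--Lagrange equation of an
arbitrary minimizing metric.

\begin{lemma}\label{lem:EL}
Suppose that $g=U^2|dz|^2$ attains $Y(\T,s)$, and scale $g$ so that
$\mu_1(g)=1$. Then $U=|\psi|^2$ for a solution $\psi$ of \eqref{eq:main} with
multiplier $s$ and mass $Y(\T,s)$.
\end{lemma}

\begin{proof}
Let $\psi\not\equiv0$ solve $D\psi=U\psi$. For a smooth real function $h$, put
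$U_t=U(1+th)$. The Dirac eigenvalues of $U_t^2|dz|^2$ are those of the
analytic self-adjoint family $U_t^{-1/2}DU_t^{-1/2}$, whose kernel has
constant dimension. By first order perturbation theory, the right derivative
of $\mu_1$ at $t=0$ is the minimum of
$-\int Uh|\varphi|^2/\int U|\varphi|^2$ over all nonzero solutions of
$D\varphi=U\varphi$. The minimality of $g$ therefore gives
\[
 0\le-\frac{\int_\T Uh|\psi|^2}{\int_\T U|\psi|^2}
 +\frac{\int_\T U^2h}{\int_\T U^2}.
\]
Since $h$ is arbitrary, $|\psi|^2$ is a constant multiple of $U$. After
scaling $\psi$, we have $|\psi|^2=U$ and $W=\int_\T U^2=Y(\T,s)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
If $Y(\T,s_0)=4\pi$, then \eqref{eq:upper} is an equality. If
$Y(\T,s_0)<4\pi$, then Theorem~\ref{thm:ammann} gives a solution $\psi$ of
\eqref{eq:main} with $W=Y(\T,s_0)$. By Theorem~\ref{thm:gap}, $|\psi|$ is a
positive constant. Hence $-\Delta\psi=D^2\psi=|\psi|^4\psi$, so
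$|\psi|^4\ge\lambda_1(\T)$ and
\[
 Y(\T,s_0)=|\psi|^4|\T|\ge\lambda_1(\T)|\T| .
\]
Thus \eqref{eq:upper} is an equality in this case as well.

By Lemma~\ref{lem:EL} and Theorem~\ref{thm:gap}, every minimizing metric is
flat. The flat metrics have the value $\lambda_1(\T)|\T|$, so they are
minimizers exactly when $\lambda_1(\T)|\T|\le4\pi$. This proves (i) and (ii).
\end{proof}

\section{Nontrivial spin structures}\label{sec6}

For a nontrivial $s$, Theorem~\ref{thm:count} does not exclude the second
spinor, but it restricts its multiplier. We turn this restriction into a lower
bound for the mass by a Fourier argument of the type used by Li--Yau \cite{LY}
and Montiel--Ros \cite{MR} for the Willmore functional.

\begin{theorem}\label{thm:lower}
Let $\Lambda=\Z+\Z\tau$, where $\tau=a+ib$, $0\le a\le\frac12$ and $b>0$. Let
$s(1)=1$ and $s(\tau)=-1$. If \eqref{eq:main} has a solution of nonconstant
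length with multiplier $s$ and mass $W\le4\pi$, then
\begin{equation}\label{eq:lower}
 W\ge\frac{4\pi^2b}{b^2+(1-a)^2+3}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:hopf}, Theorem~\ref{thm:even} and Lemma~\ref{lem:pair},
and then undo the normalization \eqref{eq:similarity}. We obtain a potential
$U>0$ on $\T$ with $\int_\T U^2=W$, and two nowhere vanishing solutions
$\psi,\phi$ of \eqref{eq:lin} with multipliers $s,s'$. By
Theorem~\ref{thm:count}, $s'\notin\{s_0,s\}$. Hence $s'(1)=-1$.

\medskip
\noindent\textbf{Step 1: a conformal map into $\mathbb S^4$.}
For $t>0$, consider the quaternion-valued functions
$q_1=\psi_1+\bar\psi_2\,\mathbf j$ and
$q_2=t(\phi_1+\bar\phi_2\,\mathbf j)$. Put $Z=(q_1,q_2)$, $\rho=|Z|^2$ and
\[
 \Theta=(\Theta',\Theta'')
 :=\rho^{-1}\bigl(2\bar q_1q_2,\ |q_1|^2-|q_2|^2\bigr)
 \in\mathbb S^4\subset\mathbb H\oplus\R .
\]
The function $\Theta''$ is $\Lambda$-periodic, and $\Theta'$ has multiplier
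$ss'$. As $t$ goes from $0$ to $\infty$, $\Theta''$ goes from $1$ to $-1$. We
fix $t$ so that $\int_\T\Theta''=0$.

Regard $\mathbb H^2$ as a Hermitian vector space, with $\C$ acting on the
left. Let $N$ be the orthogonal projection onto the complement of
$\mathbb HZ=\C Z\oplus\C\,\mathbf jZ$. Since $\Theta$ is the image of $Z/|Z|$
under the Hopf fibration, $|d\Theta(w)|=2\rho^{-1/2}|N\,dZ(w)|$ for $w\in\C$.
The equations \eqref{eq:lin} say that $\db Z=\frac12U\,\mathbf jZ$. Therefore
\[
 |d\Theta(w)|=2\rho^{-1/2}\,|N\partial Z|\,|w| ,
\]
and $\Theta$ is weakly conformal. Adding the identities \eqref{eq:drho} for
$\psi$ and $t\phi$, we get
\[
 \Delta\log\rho+U^2
 =\frac4\rho\Bigl(|\partial Z|^2-\frac{|\langle\partial Z,Z\rangle|^2}\rho\Bigr)
 \ge\frac{4|N\partial Z|^2}\rho=|\Theta_x|^2 ,
\]
where $z=x+iy$. Integration over $\T$ yields
\begin{equation}\label{eq:area}
 \int_\T|\Theta_x|^2\le W .
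\end{equation}

\medskip
\noindent\textbf{Step 2: Fourier expansion.}
For $m,n\in\Z$, let $e_{m,n}:=\exp\bigl(i\pi(mx+(n-am)y/b)\bigr)$. This
function is multiplied by $(-1)^m$ under $z\mapsto z+1$, and by $(-1)^n$ under
$z\mapsto z+\tau$. Moreover,
\[
 \partial_xe_{m,n}=i\pi m\,e_{m,n},\qquad
 (a\partial_x+b\partial_y)e_{m,n}=i\pi n\,e_{m,n}.
\]
In the expansion of $\Theta'$, the index $m$ is odd and $n$ has a fixed
parity. Choose $l\in\{0,1\}$ so that $n-lm$ is odd for all these modes. In the
expansion of $\Theta''$, the indices $m,n$ are even and not both zero. So every
mode of $\Theta$ satisfies $(n-lm)^2+3m^2\ge4$. By conformality and Parseval's
identity,
\begin{align*}
 \bigl(b^2+(a-l)^2+3\bigr)\int_\T|\Theta_x|^2
 &=\int_\T\Bigl(|(a-l)\Theta_x+b\,\Theta_y|^2+3|\Theta_x|^2\Bigr)\\
 &\ge4\pi^2\int_\T|\Theta|^2=4\pi^2b .
\end{align*}
Since $(a-l)^2\le(1-a)^2$, this and \eqref{eq:area} prove \eqref{eq:lower}.
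\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:other}]
The functions $e_{m,n}$ with multiplier $s$ are those with $m$ even and $n$
odd. By \eqref{eq:range} we have $b>1$, so the least eigenvalue of $-\Delta$
on functions with multiplier $s$ is $\pi^2/b^2$. The flat metric therefore
gives
\[
 Y(\T,s)\le\pi^2/b<4\pi .
\]
Condition \eqref{eq:range} says precisely that the right side of
\eqref{eq:lower} is larger than $\pi^2/b$. Hence every solution of
\eqref{eq:main} with multiplier $s$ and mass $Y(\T,s)$ has constant length.
Such a solution $\psi$ exists by Theorem~\ref{thm:ammann}. It satisfies
$-\Delta\psi=|\psi|^4\psi$, so its mass is at least $\pi^2/b$. Thus
$Y(\T,s)=\pi^2/b$, and Lemma~\ref{lem:EL} shows that the minimizers are
exactly the flat metrics.
\end{proof}

\end{document}
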